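\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{Mass, radius and charge of the Dirac membrane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The products (mass $\times$ radius) for the neutral and the charged Dirac membrane were found numerically to share the value $1.6\hbar$. We prove that they differ for every nonzero charge. The neutral product is $1.6060\hbar$. The charged one is larger by between $0.8\alpha\hbar$ and $1.1\alpha\hbar$ for $\alpha\le 1/137$, and equals $(3\alpha/4+7/\sqrt6+O(1/\alpha))\hbar$ for large $\alpha$. For any convex rest energy vanishing at zero radius the neutral product lies between $\pi\hbar/2$ and $\sqrt3\hbar$, and both bounds are attained.
\end{abstract}

\section{Introduction}

Dirac's extensible electron of 1962 is a closed conducting surface held together by its tension \cite{Dirac}. For a sphere of radius $\rho$, charge $e$ and tension $\Omega/4\pi$ its Hamiltonian reads ($c=1$)
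\begin{equation}\label{H}
\sqrt{-\hbar^2\partial_\rho^2+\Omega^2\rho^4}+\frac{e^2}{2\rho}.
\end{equation}
Dirac estimated the spectrum semiclassically and Gn\"adig, Kunszt, Hasenfratz and Kuti computed it numerically \cite{gnadig}. Trzetrzelewski \cite{T} proposed to read the lowest state as a nucleon. With $m$ its energy and $R$ the position of the maximum of its probability density, the number
\[
P(\alpha)=mR/\hbar,\qquad \alpha=e^2/\hbar,
\]
does not depend on $\Omega$. By diagonalizing truncated matrices he obtained $1.6$ both for $\alpha=0$ and for the physical $\alpha$, and concluded that the two products coincide. The spectra of a spin-$\frac12$ version and of a string version were found afterwards \cite{Tspin,Tstring}. We know of no error bound for $P$ and no exact result on its dependence on the charge. The obstacle is that for $e\neq0$ the eigenvalue problem is nonlocal, while $R$ is a pointwise property of the eigenfunction.

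In this paper we show that
\begin{gather}
P(\alpha)>P(0)\qquad\mbox{for all }\alpha>0,\label{R1}\\
1.60601<P(0)<1.60605,\label{R2}\\
0.8\,\alpha<P(\alpha)-P(0)<1.1\,\alpha\qquad\mbox{for }0<\alpha\le 1/137,\label{R3}\\
P(\alpha)=\frac34\alpha+\frac{7}{\sqrt6}+O(1/\alpha)\qquad\mbox{as }\alpha\to\infty.\label{R4}
\end{gather}
Should the maximum be attained at several points, these statements hold for each of them. Inequality (\ref{R1}) also holds for the mean and rms radii, and when $\Omega\rho^2$ is replaced by any convex rest energy vanishing at $\rho=0$. In that whole class
\begin{equation}\label{R5}
\pi/2\le P(0)\le\sqrt3,
\end{equation}
which accounts for the value $1.6$. Finally, for the radius $\langle1/\rho\rangle^{-1}$, which fixes the electrostatic energy, the product $Q(\alpha)=m/(\hbar\langle1/\rho\rangle)$ is strictly increasing and satisfies, for every charge,
\begin{equation}\label{R6}
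\left(Q(\alpha)-\tfrac12\alpha\right)\left(Q(\alpha)-\tfrac34\alpha\right)\ge Q(0)^2 .
\end{equation}
The only numerical input is one tabulated eigenvalue of the quartic oscillator. It enters (\ref{R2}) and (\ref{R3}) and none of the other four statements.

\section{The model}

We measure lengths in units of $(\hbar/\Omega)^{1/3}$ and energies in units of $(\hbar^2\Omega)^{1/3}$. Then (\ref{H}) becomes
\[
H=A+V,\qquad A=\sqrt h,\qquad h=-\partial_x^2+M(x)^2,\qquad V=\frac gx,\qquad g=\frac\alpha2,
\]
with $M=x^2$. As in \cite{T}, $h$ acts in $L^2(0,\infty)$ and the wavefunctions vanish at $x=0$. All functions can be taken real. We call a rest energy $M$ \emph{admissible} if it is continuous, nonnegative, not identically zero, and $M(x)/x$ is nondecreasing. This includes every nonzero convex $M\ge0$ with $M(0)=0$, for instance a string, $M=x$, or a membrane with a volume term, $M=x^2+Bx^3$.

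For admissible $M$ the spectrum of $h$ is discrete. We denote its lowest eigenvalue by $\lambda=E_0^2$ and its positive eigenfunction by $\psi_0$. The square root will be handled by two consequences of the spectral theorem,
\begin{gather}
(A+c)^{-1}=\frac2\pi\int_0^\infty\frac{k^2}{k^2+c^2}\,(h+k^2)^{-1}dk,\qquad c>0,\label{res}\\
(\chi,A\chi)=\min_{u(\cdot,0)=\chi}\int_0^\infty\!\!\int_0^\infty\left(u_t^2+u_x^2+M^2u^2\right)dx\,dt,\label{ext}
\end{gather}
where the minimum is attained at $u=e^{-tA}\chi$ (cf.\ \cite{ST}).

Let us check that $H$ needs no further boundary condition, however large $g$ is. For $\chi$ in the domain $D(A)$, Hardy's inequality gives $\|\chi/x\|\le2\|\chi'\|\le2\|A\chi\|$. For $u\in D(h)$, integration by parts gives
\[
(hu,u/x)=\tfrac12u'(0)^2+\int\left(x\,[(u/x)']^2+M^2u^2/x\right)dx\ge0 .
\]
Take $u=e^{-tA}\chi$. The function $t\mapsto(u,u/x)$ has second derivative $2(Au,Au/x)+2(hu,u/x)\ge0$ and tends to zero. Its derivative at $t=0$ is therefore nonpositive, i.e.\ $(A\chi,\chi/x)\ge0$. (For free kinetic energies such inequalities are due to Lieb and to Dall'Acqua and Solovej \cite{Lieb}.) It follows that
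\begin{equation}\label{dom}
\|\chi/x\|\le2\|A\chi\|\le2\|H\chi\|\qquad\mbox{for all }g\ge0 .
\end{equation}
Applying the Kato--Rellich theorem in steps of $g$ smaller than $1/2$, we see that $H$ is self-adjoint on $D(A)$, has discrete spectrum and is an analytic family in $g$.

By (\ref{res}), $e^{-tA}=\lim(1+tA/n)^{-n}$ preserves positivity, and the ground state $\psi_0$ of $A$ is simple and strictly positive. These properties pass to $H$ whenever there are bounded functions $V_n$ with $A+V_n\to H$ and $H-V_n\to A$ in the strong resolvent sense, with a common lower bound \cite[Theorems XIII.43, XIII.45]{RS}. The choice $V_n=\min(V,n)$ works, since both limits hold on $D(A)$. So $H$ has a unique ground state $\psi>0$. We write $E$ for its energy and $x_*$ for a point where it is maximal, so that $P=Ex_*$.

\section{Neutral membrane}

For $g=0$ we have $\psi=\psi_0$ and $E=E_0$. Since $M$ is nondecreasing, $\psi_0'$ first decreases and then increases to zero. It thus has exactly one zero $x_0$. Put
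\begin{equation}\label{ric}
w=\frac{\psi_0'}{\psi_0}=\frac1x-b,\qquad\mbox{so that}\qquad w'=M^2-\lambda-w^2 .
\end{equation}

We use a classical Wronskian comparison (see e.g.\ \cite{GM}). Suppose that $\phi_1,\phi_2\in H^1_0(0,\infty)$ are positive, that $-\phi_i''+W_i\phi_i=\lambda\phi_i$ with the same $\lambda$, and that $W_2-W_1$ changes sign at most once, from $-$ to $+$. Then \emph{$\phi_2/\phi_1$ is nonincreasing}. Indeed, $\phi_1\phi_2'-\phi_2\phi_1'$ is integrable, vanishes at $0$ and has derivative $(W_2-W_1)\phi_1\phi_2$, so it is nonpositive.

The function $xe^{-\lambda x^2/6}$ solves this equation with $W_1=\lambda^2x^2/9$. For admissible $M$ we may take $W_2=M^2$, which gives
\begin{equation}\label{blow}
b\ge\lambda x/3 .
\end{equation}
At $x_0$ we have $b=1/x_0$, hence $E_0x_0\le\sqrt3$. The same monotonicity of the ratio gives $\langle x^2\rangle\le9/(2\lambda)$, so the product of the mass and the rms radius is at most $3\hbar/\sqrt2$.

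In the other direction, the angle defined by $w=E_0\cot\theta$ has $\theta(0)=0$, and $\theta'\le E_0$ by (\ref{ric}). Hence $E_0x_0\ge\pi/2$. This is Sturm's argument, and \cite{RaSt} contains a two-dimensional relative. We have proved (\ref{R5}). The upper bound is attained for $M=x$. The lower one is attained for $M=\kappa\max(x-1,0)$ with $\kappa$ large, since then $\lambda$ is close to $\pi^2$ and $\psi_0\propto\sin E_0x$ on $[0,1]$.

For $M=x^2$, $\lambda$ is the first odd level of $-\partial_x^2+x^4$. It is known to many more digits than we need \cite{quartic}, and we use
\begin{equation}\label{lam}
|\lambda-3.7996730|<10^{-7},\qquad E_0=1.94927\ldots\ .
\end{equation}
The Taylor series of $\psi_0$ then gives $0.67882<x_0^2<0.67884$ (see the Appendix), and (\ref{R2}) follows from $P(0)^2=\lambda x_0^2$. A volume term cannot raise this value. Indeed, if $M/x^2$ is nondecreasing we may take $W_2=M^2$ and, for $W_1$, the multiple of $x^4$ with the same lowest eigenvalue.

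\section{Charged membrane}

We first show that, for any admissible $M$ and any $g>0$, the ratio
\[
r=\psi/\psi_0
\]
is nondecreasing. The idea of comparing ground states through a semigroup that preserves monotone functions is known for local Schr\"odinger operators \cite{HP,WJWC}. Formula (\ref{res}) lets us carry it through the square root.

Let $\mathcal C$ be the closed convex cone of those $f\in L^2$ for which $f/\psi_0$ is nonnegative and nondecreasing. For $f\in\mathcal C$ write $(h+k^2)^{-1}f=\psi_0F$. Then $F\ge0$. The Wronskian $N=\psi_0^2F'$ vanishes at $0$ and at $\infty$, and
\[
N'=\psi_0^2\left[(\lambda+k^2)F-f/\psi_0\right].
\]
On a maximal interval where $N<0$ the bracket is decreasing, so $N'$ can change sign only from $+$ to $-$. This is impossible for a negative function vanishing at both ends. Hence $F'\ge0$, and $(h+k^2)^{-1}$ preserves $\mathcal C$.

By (\ref{res}) so do $(A+c)^{-1}$ and $e^{-tA}$. So does multiplication by the positive increasing function $e^{-tg/x}$, and therefore, by Trotter's formula, so does $e^{-tH}$. As $\psi$ is a positive multiple of $\lim_{t\to\infty}e^{-t(H-E)}\psi_0$, we get $\psi\in\mathcal C$.

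It follows that $\psi=r\psi_0$ is strictly increasing on $(0,x_0]$, so $x_*\ge x_0$. Moreover
\begin{equation}\label{delta}
\delta:=E-E_0=g\,\frac{\langle r/x\rangle_0}{\langle r\rangle_0}>0,
\end{equation}
where $\langle\cdot\rangle_0$ is the expectation in the state $\psi_0$. This proves (\ref{R1}). Since $r^2$ is nondecreasing, any increasing function of $x$ has at least as large an expectation in $\psi$ as in $\psi_0$. So (\ref{R1}) holds equally for the mean, median and rms radii.

From now on $M=x^2$.

\subsection{Physical charge}

Let $0<\alpha\le1/137$, so that $g<0.00365$, and put $d=\delta/g$. We will locate $x_*$ by bounding $r'$ from both sides. Inequalities for derivatives hold almost everywhere, which suffices because $\psi\in H^1$.

The virial theorem gives $\langle x^4\rangle_0=\lambda/3$ and $\langle p^2\rangle_0=2\lambda/3$. Jensen's inequality, the hydrogen inequality $\langle1/x\rangle^2\le\langle p^2\rangle$ and Hardy's inequality then give
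\begin{equation}\label{mom}
0.942<\langle1/x\rangle_0<1.592,\qquad\langle1/x^2\rangle_0<10.14 .
\end{equation}
By the variational principle $d\le\langle1/x\rangle_0$. Thus
\[
d<1.592,\qquad E<1.9551,\qquad\Delta:=E^2-\lambda<1 .
\]

We split $\psi$ into a part obeying a differential equation and a small nonlocal part,
\[
\psi=\psi_1-\psi_2,\qquad\psi_1=2E(A+E)^{-1}\psi,\qquad\psi_2=(A+E)^{-1}V\psi .
\]
Both parts are positive, and $(A-E)\psi=-V\psi$ implies
\begin{equation}\label{loc}
(h-E^2)\psi_1=-2EV\psi .
\end{equation}
With $r_i=\psi_i/\psi_0$ we have $r=r_1-r_2$. Integrating the derivative of the Wronskian of $\psi_0$ and $\psi_1$ gives
\begin{equation}\label{wr}
\psi_0^2r_1'=\int_0^x\psi_0^2\left(\frac{2Eg\,r}{\xi}-\Delta r_1\right)d\xi
=\int_x^\infty\psi_0^2\left(\Delta r_1-\frac{2Eg\,r}{\xi}\right)d\xi .
\end{equation}

Two facts about the quartic oscillator are proved in the Appendix. The first is $b\ge x^2$. The second concerns $\chi\in D(h)$ with $(h-\lambda+s)\chi=f$, where $f/\psi_0$ is locally absolutely continuous and $(f/\psi_0)'\le C/x^2$ for some $C\ge0$. It states that
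\begin{equation}\label{cmp}
\left(\frac\chi{\psi_0}\right)'\le\frac C2\ \ \mbox{ if }s\ge-1,\qquad
\left(\frac\chi{\psi_0}\right)'\le\frac{C}{(s-4\lambda/5)x^2}\ \ \mbox{ if }s>\frac{4\lambda}5 .
\end{equation}
Inserting this into (\ref{res}), with $s=\lambda+k^2$, we get for the same $f$
\begin{equation}\label{cmp2}
\left(\frac{(A+E)^{-1}f}{\psi_0}\right)'\le C\min\left(\frac{0.3545}{x^2},\frac{0.901}{x}\right).
\end{equation}
The first constant bounds $1/(E+\sqrt{\lambda/5})$. The second comes from $\frac2\pi\int_0^\infty\min(\frac12,\frac1{k^2x^2})dk=2\sqrt2/(\pi x)$.

The ratio $r$ is bounded. Indeed, by (\ref{loc}) $\psi_1$ is convex, hence decreasing, for large $x$. There (\ref{wr}) and $-w\ge x^2-1/x$ give
\[
\frac{r_1'}{r_1}\le\frac{\Delta}{\psi_0(x)}\int_x^\infty\psi_0\,d\xi\le\frac{\Delta}{x^2-1/x},
\]
which is integrable at infinity, and $r\le r_1$. We normalize $\psi$ so that $r(\infty)=1$. Then $\psi\le\psi_0$, so $r_1\le2E/(E+E_0)$, and
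\begin{equation}\label{r1}
2E_0\delta\,r\le\Delta r_1\le2E\delta .
\end{equation}

Since $(\psi_0^2/x^2)'=-2b\psi_0^2/x^2\le-2\psi_0^2$, we have $\int_x^\infty\psi_0^2\le\psi_0^2/(2x^2)$. So (\ref{wr}) and (\ref{r1}) give $r_1'\le E\delta/x^2$. Next, $f=-V\psi$ satisfies $(f/\psi_0)'=gr/x^2-gr'/x\le g/x^2$. Hence (\ref{loc}) and (\ref{cmp}) with $s=-\Delta$ give $r_1'\le Eg$, while (\ref{cmp2}) with $C=g$ bounds $-r_2'$. The geometric mean of the two bounds on $r_1'$ is $Eg\sqrt d/x$. Altogether
\begin{equation}\label{rough}
r'\le\min\left(\frac{3.47g}{x^2},\frac{3.37g}{x}\right),\qquad 1-\frac\gamma x\le r\le1,\qquad\gamma=0.0127 .
\end{equation}
In particular $(V\psi/\psi_0)'\le gr'/x\le0.0124g/x^2$. So (\ref{cmp2}) applies to $f=+V\psi$ as well, and
\begin{equation}\label{r2}
-0.0065g\le-r_2'\le0.5223g\qquad\mbox{for }x\ge x_0 .
\end{equation}
Also (\ref{delta}), (\ref{mom}) and (\ref{rough}) give $d>0.942-10.14\gamma>0.81$.

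The sign of $\psi'$ is that of $r'+wr$. Let $J=[x_0,x_0+1.6g]$, which lies in $[0.8239,0.8298]$. From $w(x_0)=0$ and $-w'=\lambda-x^4+w^2$ we get
\begin{equation}\label{wJ}
3.325\le-w'\le3.34\qquad\mbox{on }J .
\end{equation}
(As long as the upper bound holds, $w^2<0.0004$, and then it holds strictly.) Moreover $w$ is decreasing everywhere, because $b'>0$ by the Appendix. For $x\ge x_0$, (\ref{rough}) gives $r>0.9845$ and $r'<5.12g$, whereas to the right of $J$ we have $-wr>5.23g$. Thus $x_*\in J$.

On $J$ the integrals $I_j(x)=\psi_0(x)^{-2}\int_0^x\psi_0^2\,\xi^{-j}d\xi$ obey (see the Appendix)
\begin{equation}\label{I}
0.415<I_0<0.4222,\qquad0.8348<I_1<0.843,\qquad I_2<2.372 .
\end{equation}
By (\ref{wr}), (\ref{r1}) and (\ref{rough}),
\[
2Eg\,(I_1-\gamma I_2-dI_0)\le r_1'\le2EgI_1-2E_0gd\,(I_0-\gamma I_1).
\]
Adding (\ref{r2}) we find $gL_-\le r'\le gL_+$ on $J$, where
\[
L_-=2E_0(0.8046-0.4222d)-0.0065>0,\qquad L_+=3.819-1.574d .
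\]
By (\ref{wJ}), $3.273(x-x_0)\le-wr\le3.34(x-x_0)$ on $J$. Therefore
\[
gL_-/3.34\le x_*-x_0\le gL_+/3.273 .
\]
We insert this into $P(\alpha)-P(0)=gd\,x_0+E(x_*-x_0)$. The number $d$, which we know only roughly, almost cancels:
\[
1.826-0.137d\le\frac{P(\alpha)-P(0)}{g}\le2.282-0.116d .
\]
For $0.81<d<1.592$ the left side exceeds $1.6$ and the right side is below $2.2$. As $g=\alpha/2$, this is (\ref{R3}). For $\alpha=1/137.036$ it gives
\[
1.6118<P(\alpha)<1.6141 .
\]

\subsection{Arbitrary charge}

Now let $g>0$ be arbitrary and $\|\psi\|=1$. The function $E(g)$ is analytic and $v:=E'(g)=\langle1/x\rangle$. Thus $Q=E/v$ and $Y:=Q-g=(\psi,A\psi)/v>0$.

For $u=e^{-tA}\psi$ let $T$, $X$, $U$ be the integrals of $u_t^2$, $u_x^2$, $x^4u^2$ in (\ref{ext}). Use $e^{-\sigma/2}u(e^{-\sigma}x,t/\tau)$ as a trial function at another coupling $\tilde g$, and minimize over $\tau$. This gives
\[
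\Phi(\tilde g,\sigma):=G(\sigma)+\tilde gve^{-\sigma}-E(\tilde g)\ge0,\qquad G^2=4T\left(Xe^{-2\sigma}+Ue^{4\sigma}\right),
\]
with equality at $(g,0)$. Hence $G(0)=vY$ and $G'(0)=gv$. The identity $(G^2)''=2(G^2)'+8G^2$ then gives $G''(0)=v(4Y+2g-g^2/Y)$. So the Hessian of $\Phi$ at $(g,0)$ has the entries
\[
\Phi_{\tilde g\tilde g}=-E'',\qquad\Phi_{\tilde g\sigma}=-v,\qquad\Phi_{\sigma\sigma}=E\,\frac{4Y-g}{Y}.
\]
It is positive semidefinite and $v\ne0$. Therefore $4Y>g$ and
\[
\frac{dY}{dg}=-\frac{EE''}{v^2}\ge\frac{Y}{4Y-g}.
\]
This shows that $dY/dg\ge1/4$, i.e.\ $dQ/d\alpha\ge5/8$. It also shows that
\[
Y^2-\tfrac12gY=\left(Q-\tfrac12\alpha\right)\left(Q-\tfrac34\alpha\right)
\]
is nondecreasing, which proves (\ref{R6}).

In particular $Q>3\alpha/4$. The same then holds for the mean and rms radii, which are larger than $\langle1/\rho\rangle^{-1}$. The value $3\alpha/4$ is the product for Dirac's classical equilibrium \cite{Dirac}, so the quantum membrane lies strictly above it at every charge.

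\subsection{Large charge}

The classical equilibrium is at $a=(g/2)^{1/3}$. Put $x=a(1+\epsilon y)$ with $\epsilon^2=a^{-3}=4/\alpha$. Then $H=a^2H_\epsilon$, where
\[
H_\epsilon=\sqrt{\mu^2+\epsilon^2p^2}+\frac2{1+\epsilon y},\qquad\mu=(1+\epsilon y)^2,\qquad p=-i\partial_y .
\]
We adapt the harmonic approximation \cite{Simon} to this operator.

Let $K=\mu^2+\epsilon^2p^2-1\ge-1$. Consider vectors of the form polynomial $\times$ Gaussian $\times\ \eta(\epsilon y)$, where $\eta\in C_c^\infty(-\frac12,\frac12)$ equals $1$ near $0$. On these $K^n=O(\epsilon^n)$. The Taylor polynomial of $\sqrt{1+k}$ of degree $n-1$ has error at most $C_n|k|^n$ for all $k\ge-1$. By the spectral theorem, $\sqrt{1+K}$ can therefore be expanded on such vectors to any order in $\epsilon$. The coefficients are differential operators with polynomial coefficients, and they are determined by squaring.

Writing $\sqrt{1+K}=\mu+\epsilon^2S$ we get $\mu S+S\mu+\epsilon^2S^2=p^2$, so $S=\frac12p^2-\epsilon\,pyp+\ldots$ and
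\[
H_\epsilon=3+\epsilon^2\left(\tfrac12p^2+3y^2\right)-\epsilon^3\left(pyp+2y^3\right)+\ldots\ .
\]
The oscillator has Dirac's frequency $\sqrt6$. The series is invariant under $(\epsilon,y)\to(-\epsilon,-y)$. Perturbation theory around $\varphi_0=e^{-\sqrt6y^2/2}$ thus yields corrections $q_j\varphi_0$ with polynomials $q_j$ of parity $(-1)^j$. The first obeys
\[
-\tfrac12q_1''+\sqrt6\,yq_1'=2\sqrt6\,y-4y^3,\qquad\mbox{so}\qquad q_1=\frac43y-\frac{4}{3\sqrt6}y^3 .
\]
With $q_0=1$, the vector $\Psi=\eta(\epsilon y)\varphi_0\sum_{j=0}^{12}\epsilon^jq_j$ satisfies
\begin{equation}\label{quasi}
\|(H_\epsilon-\mathcal E)\Psi\|=O(\epsilon^{15}),\qquad\mathcal E=3+\tfrac{\sqrt6}{2}\epsilon^2+O(\epsilon^4).
\end{equation}

To identify $\Psi$ with the ground state we need a gap. Completing the square in (\ref{ext}), with $u=e^{-t\sqrt{1+K}}\chi$, gives
\[
\frac{(\chi,(H_\epsilon-3)\chi)}{\epsilon^2}=\iint\left(\frac{(u_t+\mu u)^2}{\epsilon^2}+u_y^2\right)dy\,dt+\int\frac{3+\epsilon y}{1+\epsilon y}\,y^2\chi^2dy .
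\]
Suppose this stays bounded for normalized $\chi$ along a sequence $\epsilon\to0$. Since $\|u(\cdot,t)\|\le1$, the functions $u$ are bounded in $H^1$ on bounded rectangles, and $\int y^2\chi^2$ is bounded. By compactness of the trace a subsequence of the $\chi$ converges in $L^2$, to $\bar\chi$ say, and $u$ converges weakly on these rectangles to $e^{-t}\bar\chi$. The lower limit of the right side is then at least $\int(\frac12\bar\chi'^2+3y^2\bar\chi^2)$.

Apply this to the two lowest eigenfunctions and their linear combinations. By the min--max principle the second eigenvalue of $H_\epsilon$ is at least $3+\frac{3\sqrt6}2\epsilon^2-o(\epsilon^2)$. Now (\ref{quasi}) implies $E/a^2=\mathcal E+O(\epsilon^{15})$ and, for suitably normalized $\psi$, $\|\psi-\Psi\|=O(\epsilon^{13})$. By (\ref{dom}), $\|\partial_y\psi\|=O(1/\epsilon)$. The inequality $\sup f^2\le2\|f\|\|f'\|$ then gives $\sup|\psi-\Psi|=O(\epsilon^6)$.

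The function $\Psi$ tends to $\varphi_0$ uniformly with its derivatives. It therefore has a single, nondegenerate global maximum, whose position is smooth and odd in $\epsilon$ and equals $\epsilon q_1'(0)/\sqrt6+O(\epsilon^3)$. Every global maximum of $\psi$ lies within $O(\epsilon^3)$ of it. Hence
\[
P=\frac1{\epsilon^2}\left(3+\frac{\sqrt6}2\epsilon^2\right)\left(1+\frac{4\epsilon^2}{3\sqrt6}\right)+O(\epsilon^2)=\frac3{\epsilon^2}+\frac7{\sqrt6}+O(\epsilon^2),
\]
which is (\ref{R4}).

\section{Conclusions}

The agreement between the neutral and the charged membrane found in \cite{T} is correct to the two digits given there, and it is due to the smallness of $\alpha$. At the physical charge the products differ by about $\alpha\hbar$, and the difference grows without bound with the charge.

The value $1.6$ itself says little about membranes, since every admissible rest energy gives a neutral product between $1.57$ and $1.74$. For the same reason, no choice of tension, volume term or other convex rest energy can bring the neutral product near the nucleon value. That value is $4.7\hbar$ for a radius of $1$\,fm and $4.0\hbar$ for the present proton charge radius of $0.84$\,fm \cite{codata}. Even with the rms radius the neutral model gives at most $2.13\hbar$.

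Our results concern the spinless, spherically symmetric Hamiltonian (\ref{H}). We have proved monotonicity between any two charges for $Q$, but not for $P$.

\section*{Appendix}

Here $M=x^2$. We first bound $b$. The function $x\exp(-\int_0^x\beta)$ solves $-\phi''+W\phi=\lambda\phi$ with $W=\lambda+\beta^2-\beta'-2\beta/x$. For $\beta=x^2$ we get $x^4-W=4x-\lambda$. For $\beta=\lambda x/3+\lambda^2x^3/45$ we get $W-x^4=x^4(2\lambda^3/135-1+\lambda^4x^2/45^2)$. The Wronskian comparison of Section 3 therefore gives
\begin{equation}\label{bb}
x^2\le b\le\frac{\lambda x}3+\frac{\lambda^2x^3}{45}.
\end{equation}
Let $\nu=2b/x-b'$. By (\ref{ric}), $\nu=4b/x-\lambda+x^4-b^2$, so $\nu$ grows at most polynomially. Differentiating, and then using (\ref{bb}) and (\ref{blow}), we find
\[
\nu'=2b\nu-\frac{12}{x^2}\left(b-\frac{\lambda x}3\right)\ge2b\left(\nu-\frac{2\lambda}5\right).
\]
If $\nu$ exceeded $2\lambda/5$ anywhere it would grow at least like $e^{2x^3/3}$. Hence $\nu\le2\lambda/5$ and $b'=2b/x-\nu\ge4\lambda/15>1$.

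To prove (\ref{cmp}) put $q=(\chi/\psi_0)'$. Dividing the equation for $\chi$ by $\psi_0$ and differentiating gives
\[
\mathcal Lq:=-q''-2wq'+(s-2w')q=(f/\psi_0)' .
\]
Directly,
\[
\mathcal L1=\frac2{x^2}+2b'+s,\qquad\mathcal L\frac1{x^2}=\frac{s-2\nu}{x^2}.
\]
So if $\bar q\ge0$ is either bound in (\ref{cmp}), then $\mathcal L(q-\bar q)\le0$. For $z=\psi_0(q-\bar q)$ this reads $z''\ge(w^2+x^{-2}+b'+s)z$. Since $b'+s\ge0$, the positive part satisfies $z_+''\ge z_+/x^2$ as a distribution.

Further, $z_+\in L^2$, because $z_+\le|\chi'-w\chi|$ and $\int(\chi'-w\chi)^2=(\chi,(h-\lambda)\chi)$. Being convex, $z_+$ tends to zero at infinity together with its derivative. The function $x^{-1}(x^{1/2}z_+)'$ has derivative $x^{-1/2}(z_+''-\frac34z_+/x^2)\ge0$ and vanishes at infinity. Hence $x^{1/2}z_+$ is nonincreasing. This contradicts square integrability at $0$ unless $z_+=0$, and (\ref{cmp}) follows.

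It remains to give the arithmetic. Write $\psi_0=\sum c_nx^{2n+1}$ with $c_0=1$ and $2n(2n+1)c_n=c_{n-3}-\lambda c_{n-1}$. From (\ref{lam}), to within $10^{-7}$,
\[
\begin{array}{lll}
c_1=-0.6332788,&c_2=0.1203126,&c_3=0.0129250,\\
c_4=-0.0094776,&c_5=0.0014211,&c_6=0.0000482,\\
c_7=-0.0000460,&c_8=0.0000059.&
\end{array}
\]
Next $c_9\approx8\cdot10^{-8}$, $c_{10}\approx-1.1\cdot10^{-7}$ and $c_{11}\approx1.2\cdot10^{-8}$. By induction $|c_n|\le2\cdot10^{-7}\,3^{10-n}$ for $n\ge9$. Summing the series, with an error below $3\cdot10^{-6}$,
\[
\psi_0'=1.3\cdot10^{-5}\ \mbox{ at }x^2=0.67882,\qquad\psi_0'=-0.8\cdot10^{-5}\ \mbox{ at }x^2=0.67884 .
\]
This locates $x_0$.

Squaring the series gives $\psi_0^2=x^2\sum e_n(x/x_0)^{2n}$ with
\[
e_n=1,\ -0.85978,\ 0.29569,\ -0.03958,\ -0.00443,\ 0.00259,\ -0.00037,\ \ldots\ .
\]
The errors and the omitted terms add up to less than $10^{-4}$ in absolute value. Since
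\[
I_j(x_0)=x_0^{1-j}\,\frac{\sum e_n/(2n+3-j)}{\sum e_n},\qquad\sum e_n\approx0.39412,
\]
we obtain
\begin{gather*}
I_0(x_0)=0.4160\pm0.0002,\qquad I_1(x_0)=0.8351\pm0.0003,\\
I_2(x_0)=2.361\pm0.001 .
\end{gather*}
The interval $J$ has length less than $0.00584$, and by (\ref{wJ}) we have $0.9998\le\psi_0^2/\psi_0(x_0)^2\le1$ on it. Therefore
\[
I_j(x_0)\le I_j(x)\le\frac{I_j(x_0)+0.00584\,x_0^{-j}}{0.9998}\qquad\mbox{on }J,
\]
which gives (\ref{I}).

\end{document}
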